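\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\CC}{\mathcal C}
\newcommand{\Pos}{\mathsf P}
\newcommand{\GL}{\mathsf{GL}(r,\C)}
\newcommand{\Isom}{\mathsf{Isom}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dvol}{d\mathrm{vol}_g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Infinite energy pluriharmonic maps by renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Daskalopoulos and Mese, which goes back to Jost--Zuo and Mochizuki. Let $M$ be a smooth quasi-projective variety, $\tilde X$ a symmetric space of non-compact type and $\rho:\pi_1(M)\to\Isom(\tilde X)$ a proper homomorphism. Then exactly one $\rho$-equivariant pluriharmonic map $\tilde M\to\tilde X$ has sub-logarithmic growth. We remove the divergent part of the energy by completing a square, and we obtain pluriharmonicity from one integration by parts. All dimensions are treated at once, and the existence proof needs only a K\"ahler compactification.
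\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}

By the work of Siu \cite{siu} and Sampson \cite{sampson}, an equivariant harmonic map into a symmetric space of non-compact type is pluriharmonic when its domain covers a compact K\"ahler manifold. Over a quasi-projective variety, a difficulty arises before their argument can begin. If the monodromy around a boundary divisor has positive translation length, then every equivariant map has infinite energy.

Harmonic maps of infinite energy were studied by Lohkamp \cite{lohkamp} and Wolf \cite{wolf}, and Jost and Zuo \cite{jost-zuo} brought them to bear on this problem. Mochizuki \cite{mochizuki}, \cite{mochizuki-memoirs} gave a detailed construction of pluriharmonic maps into $\GL/\mathsf U(r)$. Daskalopoulos and Mese \cite{DM} extended his method to more general targets (see also \cite{DMsurfaces}, \cite{BDDM}, and the survey \cite{bakker}).

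The proofs in \cite{mochizuki} and \cite{DM} have three stages. The first solves the Dirichlet problem on the punctured disk. The second treats surfaces: families of such solutions are assembled into a prototype map, the divergence of its energy is computed up to a bounded error, and two Bochner formulas are applied in succession. The third reaches higher dimensions by induction on hyperplane sections. In this paper we replace the three stages by one direct argument, which proves the following (cf.~Section~\ref{sec:prelim} for the definitions).

\begin{introtheorem}\label{thm:main}
Assume that
\begin{itemize}
\item $M$ is a connected smooth quasi-projective variety, with universal cover $\tilde M$,
\item $\tilde X$ is a symmetric space of non-compact type,
\item $\rho:\pi_1(M)\to\Isom(\tilde X)$ is a proper homomorphism.
\end{itemize}
Then there is one and only one $\rho$-equivariant pluriharmonic map $\tilde u:\tilde M\to\tilde X$ of sub-logarithmic growth.
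\end{introtheorem}

This is the main theorem \cite[Theorem 1]{DM}, without its additional hypothesis that $\rho$ preserve no unbounded closed convex strict subset of $\tilde X$. We do not discuss the companion results \cite[Theorems 2--5]{DM} on holomorphicity and on other targets. Since our construction uses no hyperplane sections, it works in the K\"ahler setting considered in \cite{jost-zuo}.

\begin{introtheorem}\label{thm:kahler}
Let $M$ be the complement of a simple normal crossing divisor in a connected compact K\"ahler manifold, and let $\tilde X$, $\rho$ be as in Theorem~\ref{thm:main}. Then there is a $\rho$-equivariant pluriharmonic map $\tilde u:\tilde M\to\tilde X$ such that, for $P_0\in\tilde X$,
\[
d^2(\tilde u(\tilde z),P_0)=o(-\log|z|)\quad\text{as } z\to0
\]
on every transverse disk.
\end{introtheorem}

\medskip
\begin{center}
{\sc Outline of the paper}
\end{center}

Sections~\ref{sec:prelim}--\ref{sec:metric} contain the preparations. Near each component of the divisor there is an angular $1$-form $\vartheta_j$, which is coclosed for any K\"ahler metric, and the local monodromy determines a multiple $b_j$ of a Busemann function. In Section~\ref{sec:renormalized} we introduce the main tool, the {\it renormalized differential}
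\[
Df=df-\sum_j\nabla b_j(f)\otimes\vartheta_j .
\]
The density $|Df|^2$ differs from $|df|^2$ by a null Lagrangian and a bounded function. Minimizing the energy therefore controls $\int|Df|^2$, and the divergent part of the energy never has to be computed.

In Section~\ref{sec:prototype} we construct a prototype $v$ with $Dv\in L^2$. Locally it is given by an explicit matrix, and no differential equation is solved. In Section~\ref{sec:existence}, a compact exhaustion produces a harmonic $u$ with $Du\in L^2$. In Section~\ref{sec:pluriharmonicity} we show that this condition alone forces pluriharmonicity. No preliminary $L^2$ estimate for the Hessian is needed. Growth and uniqueness are proved in Section~\ref{sec:proofs}.

Several ingredients are borrowed. The use of a prototype and an exhaustion comes from \cite{lohkamp} and \cite{jost-zuo}, and the metric from \cite{cornalba-griffiths}. Weinstein \cite{weinstein} renormalized the energy by Busemann functions in a different problem, that of maps into rank one spaces which escape to infinity along prescribed geodesics. Busemann functions and the diagonal conjugation of Lemma~\ref{lem:local} are used in \cite[\S2.3]{mochizuki} to estimate translation lengths. The Bochner identity is the Siu--Sampson identity (cf.~\cite{toledo}), in the first order form exploited by Mochizuki \cite[\S2.5.6]{mochizuki}, and the cancellation $dt_j\wedge dt_j=0$ in Section~\ref{sec:pluriharmonicity} is his. The uniqueness argument is the classical one of \cite{hartman} and \cite{schoen-yau}, preceded as in \cite{DM} by the maximum principle on curves. Our contribution is the functional $\int|Df|^2$ and the way it joins these ingredients in arbitrary dimension.

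\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}
Throughout the paper:
\begin{itemize}
\item $(\bar M,\bar g,\bar\omega)$ is a connected compact K\"ahler manifold of dimension $n$, with complex structure $J$, and $d^cf=-df\circ J$;
\item $\Sigma=\bigcup_j\Sigma_j$ is a simple normal crossing divisor and $M=\bar M\setminus\Sigma$;
\item $C$ is a constant that can change between occurrences, and $\asymp$ means equality up to a factor bounded above and away from $0$.
\end{itemize}
For Theorem~\ref{thm:main} we take $\bar M$ projective.

We identify a $\rho$-equivariant map $\tilde f$ with a section $f$ of the flat bundle $\tilde M\times_\rho\tilde X\to M$. Given a metric $g$ on $M$, its energy on $\Omega\subset M$ is $E^f[\Omega]=\int_\Omega|df|^2\dvol$. A section is {\it pluriharmonic} if it is harmonic on every holomorphic disk. Equivalently $d_\nabla d^cf=0$, where $d_\nabla$ is the exterior derivative of the pulled back Levi-Civita connection.

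\begin{definition}
Let $\Lambda$ be a finite generating set of $\pi_1(M)$. We call $\rho$ {\it proper} if the function $\delta(P)=\max_{\gamma\in\Lambda}d(\rho(\gamma)P,P)$ on $\tilde X$ has bounded sublevel sets.
\end{definition}

\begin{definition}\label{def:growth}
A {\it transverse disk} is a holomorphic disk $\D\subset\bar M$ that meets $\Sigma$ only at $z=0$, transversally and at a smooth point of $\Sigma$. Let $z\mapsto\tilde z\in\tilde M$ be a lift of the sector $\{z\neq0,\ 0\le\arg z<2\pi\}$. A section $f$ {\it grows sub-logarithmically on} $\D$ if $d(\tilde f(\tilde z),P_0)=o(-\log|z|)$ as $z\to0$. Neither the lift nor the point $P_0\in\tilde X$ matters.

If $\bar M$ is projective, fix any projective embedding. Let $\CC$ be the set of smooth curves that are transverse linear sections of $\bar M$ and meet $\Sigma$ transversally at smooth points. (For $n=1$, $\CC=\{\bar M\}$.) As in \cite{DM}, $f$ has {\it sub-logarithmic growth} if it grows sub-logarithmically at every puncture of every curve in $\CC$. For other curves, see Remark~\ref{rem:curves}.
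\end{definition}

We use the following standard facts about harmonic sections.
\begin{itemize}
\item[(H1)] Let $\Omega\subset M$ be a compact domain with non-empty smooth boundary and $v$ a smooth section. Among the $W^{1,2}$ sections over $\Omega$ with the same trace as $v$ there is one of least energy, and it is smooth and harmonic in the interior \cite[Theorem 2.7.2]{KS1}. If $M$ is compact and $\rho$ is proper, there is a harmonic section over $M$ \cite[Theorem 2.1.3]{KS2}.
\item[(H2)] For a harmonic section $u$, the supremum of $|du|$ on a compact set is bounded in terms of the energy on a neighborhood of that set \cite[Theorem 2.4.6]{KS1}.
\item[(H3)] A convex function of a harmonic map is subharmonic. Hence a convex function of a pluriharmonic map is plurisubharmonic.
\end{itemize}

\subsection{Symmetric spaces of non-compact type}
Let $\Pos=\GL/\mathsf U(r)$ be the space of positive definite Hermitian matrices, with action $G.p=GpG^*$ and base point the identity matrix $\one$. We identify the velocity of $\exp(sY).\one$ at $s=0$ with the Hermitian part $Y^h=\frac12(Y+Y^*)$. On Hermitian matrices the metric is $\tr(YY')$ and the curvature is $R(Y,Y')Y''=-[[Y,Y'],Y'']$. The space $\Pos$ is a Hadamard manifold, and for a path $G(s)$ in $\GL$,
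\begin{equation}\label{speed}
\Big|\frac{d}{ds}\,G.\one\Big|=\big|(G^{-1}\dot G)^h\big| .
\end{equation}

The adjoint representation of $\Isom(\tilde X)$ embeds $\tilde X$ equivariantly as a complete totally geodesic submanifold of some $\Pos$, isometrically after the irreducible factors of $\tilde X$ are rescaled (cf.~\cite[\S2.6]{eberlein}). The rescaling preserves the connection and changes distances by a bounded factor, so it does not affect our theorems. We therefore assume that $\tilde X\subset\Pos$ and that $\rho$ takes values in $\GL$. The nearest point projection $\Pos\to\tilde X$ is smooth, $1$-Lipschitz and $\rho$-equivariant.

For $T\in\GL$ with eigenvalues $\lambda_1,\dots,\lambda_r$, put
\[
\mu_p=\frac{\log|\lambda_p|}{2\pi},\qquad a(T)=\Big(\sum_p\mu_p^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem:busemann}
There is a smooth function $b:\Pos\to\R$ such that $|\nabla b|=a(T)$, $b\circ T-b=2\pi a(T)^2$, and $b\circ S-b$ is constant for every $S\in\GL$ commuting with $T$.
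\end{lemma}

\begin{proof}
After conjugation, $T$ is upper triangular with $\mu_1\ge\dots\ge\mu_r$. Let $\mathsf H$ be the group of block upper triangular matrices $G$, with one diagonal block $G_\mu$ for each distinct value $\mu$ of the $\mu_p$. This group acts transitively on $\Pos$. It is the stabilizer of a flag of sums of generalized eigenspaces of $T$, so it contains the centralizer of $T$.

The homomorphism $\kappa(G)=\sum_\mu\mu\log|\det G_\mu|$ vanishes on $\mathsf H\cap\mathsf U(r)$. Hence $b(G.\one)=\kappa(G)$, $G\in\mathsf H$, defines a smooth function with $b\circ G-b=\kappa(G)$. We have $\kappa(T)=2\pi a(T)^2$. Finally, $\nabla b$ is $\mathsf H$-invariant, and it equals $\diag(\mu_1,\dots,\mu_r)$ at $\one$ because $d\kappa(Y)=\sum_p\mu_p\operatorname{Re}Y_{pp}$.
\end{proof}

\section{The Bochner formula}\label{sec:bochner}

We need the Siu--Sampson formula only through the following inequality.

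\begin{lemma}\label{lem:bochner}
Let $n\ge2$ and let $u$ be harmonic for a K\"ahler form $\omega$ on $M$. For every compactly supported Lipschitz function $\chi$,
\[
\|\chi\,d_\nabla d^cu\|_{L^2}\le C\,\|d\chi\wedge d^cu\|_{L^2},
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Put $\alpha=du$, $\beta=d^cu$, $B=d_\nabla\beta$ and $\omega_{n-2}=\omega^{n-2}/(n-2)!$. Then
\[
d\langle\beta\wedge B\rangle=\langle B\wedge B\rangle-\langle\beta\wedge d_\nabla^2\beta\rangle .
\]
The form $B$ is real of type $(1,1)$, and it is primitive because $u$ is harmonic. Hence $\langle B\wedge B\rangle\wedge\omega_{n-2}=-|B|^2\dvol$.

For the other term, move the image point to $\one$ and write $\alpha=\psi+\psi^*$, with $\psi$ a matrix of $(1,0)$-forms. Then $\beta=i(\psi^*-\psi)$, so $\beta^2=\alpha^2-2(\psi^2+\psi^{*2})$. The curvature formula gives $d_\nabla^2\beta=\beta\alpha^2-\alpha^2\beta$. Since $\tr\alpha^4=0$,
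\[
\langle\beta\wedge d_\nabla^2\beta\rangle=2\tr(\beta^2\alpha^2)=-4\tr\big((\psi^2+\psi^{*2})\alpha^2\big).
\]
The $(2,2)$-part of this form is $8\tr(\psi^2\wedge(\psi^2)^*)$, whose product with $\omega_{n-2}$ is non-negative. By Stokes' theorem,
\[
\int\chi^2|B|^2\dvol\le\int2\chi\,d\chi\wedge\langle\beta\wedge B\rangle\wedge\omega_{n-2}\le C\,\|\chi B\|_{L^2}\|d\chi\wedge\beta\|_{L^2}.\qedhere
\]
\end{proof}

\section{The Poincar\'e-type metric and its estimates}\label{sec:metric}

\subsection{Neighborhoods near the divisor}
Choose a tubular neighborhood $U_j$ of $\Sigma_j$ in which the other components of $\Sigma$ are unions of fibers. (Patch the flat connections and the normal directions of normal crossing charts by a partition of unity, and exponentiate.) Then $U_j^*=U_j\setminus\Sigma$ is an oriented punctured disk bundle over a connected base. In particular, {\it the fiber circle is central in $\pi_1(U_j^*)$.}

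Choose a smooth function $t_j\ge1$ on $\bar M\setminus\Sigma_j$, constant outside a compact subset of $U_j$, such that $t_j+\log|z|$ is smooth for every local equation $z$ of $\Sigma_j$. For instance, cut off $-\log|\sigma_j|$, where $\sigma_j$ is the canonical section of $\mathcal O(\Sigma_j)$, and add a constant. The form $dd^ct_j$ extends smoothly to $\bar M$. Put
\[
\vartheta_j=dt_j\circ J,\qquad t=3+\sum_jt_j .
\]
Thus $\vartheta_j$ is supported in $U_j$, the function $t$ is an exhaustion of $M$, and $\log t\ge1$.

By a {\it chart} we mean a polydisk $Q=\{\max_l|z_l|<e^{-1}\}\subset\bar M$, with coordinates defined near $\bar Q$, such that after renumbering the components, for some $k\ge0$,
\begin{itemize}
\item $Q\subset U_j$ and $\Sigma_j=\{z_j=0\}$ near $\bar Q$ for $j\le k$,
\item $\Sigma_j\cap\bar Q=\emptyset$ for $j>k$.
\end{itemize}
Every point of $\bar M$ is the center of arbitrarily small charts. On $Q^*=Q\setminus\Sigma$ we write $z_j=e^{-\tau_j+i\theta_j}$ for $j\le k$ and $w=(z_{k+1},\dots,z_n)$. Then $t\asymp1+\sum\tau_j$, and
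\begin{equation}\label{smooth}
\begin{gathered}
t_j-\tau_j,\ \ \vartheta_j-d\theta_j\ \ (j\le k)\quad\text{and}\quad t_j,\ \ \vartheta_j\ \ (j>k)\quad\text{are smooth on }\bar Q,\\
|\partial_{\tau_j}|_{\bar g}+|\partial_{\theta_j}|_{\bar g}\le Ce^{-\tau_j}.
\end{gathered}
\end{equation}

\subsection{The metric}
For a large constant $K$, the form $\omega=K\bar\omega-\sum_jdd^c\log t_j$ is K\"ahler on $M$. Indeed, the associated metric is
\begin{equation}\label{metric}
g=g'+\sum_j\frac{dt_j^2+\vartheta_j^2}{t_j^2},
\end{equation}
where $g'$ corresponds to $K\bar\omega-\sum t_j^{-1}dd^ct_j$, so that $g'\asymp\bar g$. From now on, norms, integrals and harmonicity refer to $g$. By (\ref{metric}), $|dt_j|=|\vartheta_j|\le t_j$. By (\ref{smooth}), in a chart,
\begin{equation}\label{model}
g\asymp\sum_{j\le k}\frac{d\tau_j^2+d\theta_j^2}{\tau_j^2}+|dw|^2,\qquad
\dvol\asymp dw\prod_{j\le k}\frac{d\tau_j\,d\theta_j}{\tau_j^2},
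\end{equation}
where the last $dw$ is Lebesgue measure. In particular, $M$ has finite volume and $\log t\in L^2(M)$.

\begin{lemma}\label{lem:forms}
Each $\vartheta_j$ is coclosed, and $\langle\vartheta_i,\vartheta_j\rangle$ is bounded for $i\ne j$.
\end{lemma}

\begin{proof}
The vector field dual to $\vartheta_j$ is $-J\nabla t_j$. It is Hamiltonian, hence divergence free.

For the second assertion, it suffices to prove $|\langle\vartheta_i,\vartheta_j\rangle|\le Ct_it_j^2e^{-t_j}$ in each chart, since at any point we can name the indices so that $t_i\le t_j$. If $j>k$, then $t_j$ is bounded and the inequality is clear. If $j\le k$, then (\ref{smooth}) and (\ref{metric}) give $g(\partial_{\theta_j},\cdot)=t_j^{-2}\vartheta_j+O(e^{-t_j})$. Taking the inner product with $\vartheta_i$,
\[
t_j^{-2}\langle\vartheta_i,\vartheta_j\rangle=\vartheta_i(\partial_{\theta_j})+O(t_ie^{-t_j})=O(t_ie^{-t_j}).\qedhere
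\]
\end{proof}

\section{The renormalized energy}\label{sec:renormalized}

For each $j$ we fix the following:
\begin{itemize}
\item a component $\tilde U_j\subset\tilde M$ of the preimage of $U_j^*$, with stabilizer $\Gamma_j\subset\pi_1(M)$;
\item the central element $\gamma_j\in\Gamma_j$ defined by the positively oriented fiber circle;
\item $T_j=\rho(\gamma_j)$, $a_j=a(T_j)$, and the function $b_j$ that Lemma~\ref{lem:busemann} associates to $T_j$.
\end{itemize}
Since $\rho(\Gamma_j)$ commutes with $T_j$, it changes $b_j$ only by additive constants. Consequently, for sections $f$ and $v$, both
\[
Z_j(f)=(\nabla b_j)\circ\tilde f\qquad\text{and}\qquad b_j\circ\tilde f-b_j\circ\tilde v
\]
descend from $\tilde U_j$ to $U_j^*$. The first is a section of $f^*T\Pos$ of constant length $a_j$, and the second is a function.

\begin{definition}
The {\it renormalized differential} of a section $f$ is the $f^*T\Pos$-valued $1$-form $Df=df-\sum_jZ_j(f)\otimes\vartheta_j$ on $M$. The {\it renormalized energy} of $f$ is $\int_M|Df|^2$.
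\end{definition}

\begin{lemma}\label{lem:comparison}
There is a constant $C_0$ such that, whenever two $W^{1,2}_{loc}$ sections $f$ and $v$ agree outside a compact set $\Omega\subset M$,
\[
\int_\Omega|Df|^2-\int_\Omega|Dv|^2\le E^f[\Omega]-E^v[\Omega]+C_0 .
\]
\end{lemma}

\begin{proof}
Expanding the square,
\[
|Df|^2=|df|^2-2\sum_j\langle d(b_j\circ\tilde f),\vartheta_j\rangle+\sum_ja_j^2|\vartheta_j|^2+\sum_{i\ne j}\langle Z_i(f),Z_j(f)\rangle\langle\vartheta_i,\vartheta_j\rangle .
\]
Subtract the same identity for $v$ and integrate over $\Omega$. With $\varphi_j=b_j\circ\tilde f-b_j\circ\tilde v$, the form $\varphi_j\vartheta_j$ has compact support in $U_j^*$. Since $\vartheta_j$ is coclosed, $\int\langle d\varphi_j,\vartheta_j\rangle=0$. The terms $a_j^2|\vartheta_j|^2$ cancel. The last sum is bounded independently of the section by Lemma~\ref{lem:forms}, and $M$ has finite volume.
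\end{proof}

\begin{lemma}\label{lem:chart}
For a smooth section $f$, we have in a chart
\begin{equation}\label{Dlocal}
1+|Df|^2\asymp1+|\partial_wf|^2+\sum_{j\le k}\tau_j^2\Big(|\partial_{\tau_j}f|^2+|\partial_{\theta_j}f-Z_j(f)|^2\Big),
\end{equation}
where $\partial_wf$ is the differential in the $w$-directions. On each $\theta_j$-circle,
\begin{equation}\label{circle}
\int_0^{2\pi}|\partial_{\theta_j}f-Z_j(f)|^2d\theta_j=\int_0^{2\pi}\big(|\partial_{\theta_j}f|^2-a_j^2\big)d\theta_j .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{smooth}), $Df$ differs from $df-\sum_{j\le k}Z_j(f)\otimes d\theta_j$ by a bounded form, so (\ref{Dlocal}) follows from (\ref{model}). A $\theta_j$-circle is freely homotopic in $U_j^*$ to the fiber circle, so the ends of its lift to $\tilde U_j$ differ by $\gamma_j$. Hence
\[
\int_0^{2\pi}\langle\partial_{\theta_j}f,Z_j(f)\rangle\,d\theta_j=\int_0^{2\pi}\partial_{\theta_j}(b_j\circ\tilde f)\,d\theta_j=2\pi a_j^2,
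\]
which gives (\ref{circle}).
\end{proof}

\section{The prototype section}\label{sec:prototype}

This section proves the following.

\begin{proposition}\label{prop:prototype}
There is a smooth section $v$ of $\tilde M\times_\rho\tilde X$ with $Dv\in L^2(M)$.
\end{proposition}

We first work in the larger bundle $\tilde M\times_\rho\Pos$. We impose a pointwise bound that has explicit local solutions and is preserved by gluing and by projection to $\tilde X$.

\begin{definition}
A smooth section $f$ is {\it controlled at} $x\in\bar M$ if, for some $C$ and all vectors $\xi$ tangent to $M$ near $x$,
\begin{equation}\label{controlled}
|df(\xi)|\le\sum_j\Big(a_j+\frac C{t^2}\Big)|\vartheta_j(\xi)|+C\,\frac{|dt(\xi)|}{t}+C\,|\xi|_{\bar g}\log t .
\end{equation}
\end{definition}

By (\ref{smooth}), this implies that in a small chart centered at $x$,
\begin{equation}\label{partials}
|\partial_{\theta_j}f|\le a_j+\frac{C\log t}{\tau_j^2},\qquad
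|\partial_{\tau_j}f|\le\frac C{\tau_j}+\frac{C\log t}{\tau_j^2},\qquad
|\partial_wf|\le C\log t .
\end{equation}

\begin{lemma}\label{lem:local}
For every chart $Q$, there is a section $v_Q$ over $Q^*$ that is controlled at all points of $Q$.
\end{lemma}

\begin{proof}
The monodromies around the circles $\theta_1,\dots,\theta_k$ commute, and the $j$-th is conjugate to $T_j$. Write it as $\exp(2\pi Y_j)$, with $Y_j$ a polynomial in that monodromy. The $Y_j$ commute, so there is $S\in\GL$ for which all $Y_j'=S^{-1}Y_jS$ are upper triangular. Define
\[
v_Q=G.\one,\qquad G=\exp\Big(\sum_{j\le k}\theta_jY_j\Big)SA,\qquad A=\diag(t^{-2},t^{-4},\dots,t^{-2r}).
\]
This map is equivariant, so it is a section over $Q^*$, and
\[
G^{-1}dG=\sum_{j\le k}A^{-1}Y_j'A\,d\theta_j+A^{-1}dA .
\]
The off-diagonal entries of $A^{-1}Y_j'A$ are $O(t^{-2})$, and the real part of its diagonal has norm $a_j$. The form $A^{-1}dA$ is a constant matrix times $dt/t$. Thus (\ref{controlled}) follows from (\ref{speed}) and (\ref{smooth}).
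\end{proof}

\begin{lemma}\label{lem:glue}
If $f_0$ and $f_1$ are controlled at $x$ and $\phi:\bar M\to[0,1]$ is smooth, then the geodesic interpolation $f=(1-\phi)f_0+\phi f_1$ is controlled at $x$.
\end{lemma}

\begin{proof}
Take a small chart $Q$ centered at $x$. Join a fixed point of $Q^*$ to $p\in Q^*$ by changing one coordinate at a time, each angle by at most $2\pi$. Along this path $t\le Ct(p)$. Integrating (\ref{partials}) for $f_0$ and $f_1$ therefore gives $d(f_0,f_1)\le C\log t$ on $Q^*$. Since $\Pos$ is a Hadamard manifold, $f$ is smooth, and convexity of the distance gives
\[
|df(\xi)|\le(1-\phi)|df_0(\xi)|+\phi\,|df_1(\xi)|+d(f_0,f_1)\,|d\phi(\xi)| .
\]
The last term is at most $C|\xi|_{\bar g}\log t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prototype}]
Choose charts $Q_1,\dots,Q_m$ and smooth functions $\phi_l:\bar M\to[0,1]$, with support in $Q_l$, such that the interiors $W_l$ of the sets $\{\phi_l=1\}$ cover $\bar M$. Start with any smooth section $v_0$; one exists because $\Pos$ is contractible. Define
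\[
v_l=(1-\phi_l)v_{l-1}+\phi_l\,v_{Q_l},\qquad l=1,\dots,m .
\]
By Lemma~\ref{lem:local}, Lemma~\ref{lem:glue} and induction, $v_l$ is controlled at every point of $W_1\cup\dots\cup W_l$. Let $v$ be the nearest point projection of $v_m$ to $\tilde X$. As the projection is $1$-Lipschitz, $v$ is controlled at every point of $\bar M$.

Cover $\bar M$ by finitely many charts in which $v$ satisfies (\ref{partials}). In each of them,
\[
|\partial_wv|^2,\quad \tau_j^2|\partial_{\tau_j}v|^2\quad\text{and}\quad\tau_j^2\big(|\partial_{\theta_j}v|^2-a_j^2\big)
\]
are at most $C\log^2t$. Integrate (\ref{Dlocal}) against the product measure in (\ref{model}), and apply (\ref{circle}) to the angular terms. This gives $\int_{Q^*}|Dv|^2\le C\int_{Q^*}\log^2t<\infty$.
\end{proof}

\section{Harmonic maps of possibly infinite energy}\label{sec:existence}

\begin{theorem}\label{thm:harmonic}
If $\rho$ is proper, then there is a harmonic section $u$ of $\tilde M\times_\rho\tilde X$ with $Du\in L^2(M)$.
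\end{theorem}

\begin{proof}
If $\Sigma=\emptyset$, this is contained in (H1). Otherwise, exhaust $M$ by compact domains $\Omega_i$ with smooth boundary. Let $v$ be the section of Proposition~\ref{prop:prototype}. Let $u_i$ be the minimizer of (H1) on $\Omega_i$, extended by $v$ to $M$. Since $E^{u_i}[\Omega_i]\le E^v[\Omega_i]$, Lemma~\ref{lem:comparison} gives
\begin{equation}\label{uniform}
\int_M|Du_i|^2\le\int_M|Dv|^2+C_0 .
\end{equation}
As $|du_i|\le|Du_i|+\sum a_jt_j$, the energies of the $u_i$ are bounded on each compact set. By (H2), so are the functions $|du_i|$ for large $i$. For a fixed $p\in\tilde M$, it follows that
\[
\delta(\tilde u_i(p))=\max_{\gamma\in\Lambda}d(\tilde u_i(\gamma p),\tilde u_i(p))
\]
is bounded. By properness, the sequence $\tilde u_i(p)$ is bounded. The Arzel\`a--Ascoli theorem and interior elliptic estimates now give a subsequence that converges in $C^2_{loc}$ to a harmonic section $u$. By (\ref{uniform}) and Fatou's lemma, $Du\in L^2(M)$.
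\end{proof}

\section{Pluriharmonicity}\label{sec:pluriharmonicity}

\begin{theorem}\label{thm:pluriharmonic}
Every harmonic section $u$ with $Du\in L^2(M)$ is pluriharmonic.
\end{theorem}

\begin{proof}
We may assume $n\ge2$. The compactly supported Lipschitz functions
\[
\chi_N=\max\{0,\,1-N^{-1}\log t\}
\]
increase to $1$ as $N\to\infty$. By Lemma~\ref{lem:bochner}, it suffices to show that $d\chi_N\wedge d^cu\to0$ in $L^2$.

Since $\vartheta_j\circ J=-dt_j$, we have
\[
d^cu=-Du\circ J+\sum_jZ_j(u)\otimes dt_j .
\]
Furthermore $|dt|\le t$, and $|dt\wedge dt_j|\le\sum_{i\ne j}t_it_j$ because $dt_j\wedge dt_j=0$. Hence
\begin{equation}\label{cutoff}
\int_M|d\chi_N\wedge d^cu|^2\le\frac C{N^2}\bigg(\int_M|Du|^2+\sum_{i\ne j}\int_{\{t<e^N\}}\frac{t_i^2t_j^2}{t^2}\bigg).
\end{equation}
Consider the last integral in a chart. If $i>k$ or $j>k$, then the integrand is bounded and the volume is finite. If $i,j\le k$, we integrate out the other variables by (\ref{model}) and obtain at most
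\[
C\int_1^{Ce^N}\!\!\int_1^\infty\frac{d\tau_j\,d\tau_i}{(\tau_i+\tau_j)^2}\le C\int_1^{Ce^N}\frac{d\tau_i}{\tau_i}\le CN .
\]
Thus the right hand side of (\ref{cutoff}) is $O(1/N)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:kahler}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
The section $u$ of Theorem~\ref{thm:harmonic} is pluriharmonic by Theorem~\ref{thm:pluriharmonic}. Given a transverse disk, take a chart with the same center. Here $k=1$, and we view $\tilde u$ as a function of $(\tau,\theta,w)$ with $\theta\in\R$. For $R>0$, let $F$ be the set of all $(\theta,w)$ with $|\theta|\le R$. By (\ref{model}), (\ref{Dlocal}) and $Du\in L^2$,
\[
\varepsilon(\tau_0):=\int_{\tau_0}^\infty\!\int_F|\partial_\tau\tilde u|^2\,d\theta\,dw\,d\tau\longrightarrow0\quad\text{as }\tau_0\to\infty .
\]
Let $h(\tau)$ be the norm of $d(\tilde u(\tau,\cdot),P_0)$ in $L^2(F)$. The Minkowski and Cauchy--Schwarz inequalities give $h(\tau)\le h(\tau_0)+\sqrt{\tau\,\varepsilon(\tau_0)}$ for $\tau>\tau_0$. Hence $h(\tau)^2=o(\tau)$.

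By (H3), $d^2(\tilde u,P_0)$ is plurisubharmonic in the holomorphic coordinates $(-\tau+i\theta,w)$. The mean value inequality on polydisks of a fixed radius gives $d^2(\tilde u,P_0)=o(\tau)$, uniformly for $|\theta|\le R-1$ and small $w$. On the lifted sector of the transverse disk, $\tau=-\log|z|+O(1)$, $\theta$ is bounded and $w\to0$. Taking $R$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence follows from Theorem~\ref{thm:kahler}. For uniqueness, let $u_0$ and $u_1$ be pluriharmonic sections of sub-logarithmic growth.

We first show that $d(u_0,u_1)$ is constant. On a curve in $\CC$, this function is subharmonic away from the punctures by (H3), and it is $o(-\log|z|)$ at each puncture. The maximum principle for $d(u_0,u_1)+\epsilon\log|z|$, with $\epsilon\to0$, shows that it is bounded. It therefore extends to a subharmonic function on the compact connected curve, and is constant there. This settles the case $n=1$.

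For $n\ge2$, consider the triples $(p,q,\Pi)$, where $p\ne q$ lie in $M$ and $\Pi$ is a linear subspace of codimension $n-1$ through both. They form a Grassmann bundle over the variety of pairs, hence an irreducible variety. By Bertini's theorem, $\Pi\cap\bar M\in\CC$ on a non-empty Zariski open subset. Thus a dense set of pairs $(p,q)$ lie on a common curve in $\CC$. By continuity, $d(u_0,u_1)$ equals a constant $c$ on $M$.

Suppose $c>0$. For $p\in\tilde M$, let $s\mapsto\tilde u_s(p)$, $s\in\R$, be the complete geodesic through $\tilde u_0(p)$ and $\tilde u_1(p)$. Each $\tilde u_s$ is smooth and $\rho$-equivariant. For an orthonormal basis $\xi_l$ of $T_p\tilde M$, the fields $V_l(s)=d\tilde u_s(\xi_l)$ are Jacobi fields. As $u_0$ and $u_1$ are harmonic, the second variation formula gives
\[
0=\tfrac12\Delta\,d^2(u_0,u_1)=\sum_l\int_0^1\Big(|V_l'|^2-\langle R(V_l,\partial_s\tilde u_s)\partial_s\tilde u_s,V_l\rangle\Big)ds .
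\]
The curvature is non-positive, so each $V_l$ is parallel on $[0,1]$. In a symmetric space, the Jacobi equation has constant coefficients in a parallel frame. Hence $V_l$ is parallel on all of $\R$.

It follows that the length of the image under $\tilde u_s$ of a path in $\tilde M$ does not depend on $s$. Applying this to paths from $p$ to $\gamma p$, $\gamma\in\Lambda$, we see that $\delta(\tilde u_s(p))$ is bounded in $s$. Since $d(\tilde u_s(p),\tilde u_0(p))=c|s|$, this contradicts properness. Therefore $c=0$ and $u_0=u_1$.
\end{proof}

\begin{remark}\label{rem:curves}
The map of Theorem~\ref{thm:main} satisfies the estimate of Theorem~\ref{thm:kahler} at the punctures of every smooth curve in $\bar M$ not contained in $\Sigma$, even if the curve is tangent to $\Sigma$ or passes through a crossing. Indeed, after finitely many blow-ups of points over $\Sigma$, the curve meets the boundary in transverse disks. Theorem~\ref{thm:kahler} for the new compactification gives a pluriharmonic map that satisfies the estimate on this curve, and on all curves in $\CC$ that avoid the blown-up points. The uniqueness proof needs only the latter curves, so the new map coincides with the old one.
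\end{remark}

\begin{thebibliography}{BDDM}

\bibitem[Ba]{bakker} B.~Bakker. {\it Non-abelian Hodge theory for non-proper varieties and the linear Shafarevich conjecture.} arXiv:2603.23467.

\bibitem[BDDM]{BDDM} D.~Brotbek, G.~Daskalopoulos, Y.~Deng and C.~Mese. {\it Pluriharmonic maps into buildings and symmetric differentials.} arXiv:2206.11835.

\bibitem[CG]{cornalba-griffiths} M.~Cornalba and P.~Griffiths. {\it Analytic cycles and vector bundles on non-compact algebraic varieties.} Invent.~Math. 28 (1975) 1--106.

\bibitem[DM1]{DM} G.~Daskalopoulos and C.~Mese. {\it Infinite energy maps and rigidity.} arXiv:2112.13961.

\bibitem[DM2]{DMsurfaces} G.~Daskalopoulos and C.~Mese. {\it Infinite energy harmonic maps from quasi-compact K\"ahler surfaces.} Adv.~Nonlinear Stud. (2024), doi:10.1515/ans-2023-0122.

\bibitem[Eb]{eberlein} P.~Eberlein. {\it Geometry of Nonpositively Curved Manifolds.} University of Chicago Press, 1996.

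\bibitem[Ha]{hartman} P.~Hartman. {\it On homotopic harmonic maps.} Canad.~J.~Math. 19 (1967) 673--687.

\bibitem[JZ]{jost-zuo} J.~Jost and K.~Zuo. {\it Harmonic maps of infinite energy and rigidity results for representations of fundamental groups of quasiprojective varieties.} J.~Differential Geom. 47 (1997) 469--503.

\bibitem[KS1]{KS1} N.~Korevaar and R.~Schoen. {\it Sobolev spaces and harmonic maps for metric space targets.} Comm.~Anal.~Geom. 1 (1993) 561--659.

\bibitem[KS2]{KS2} N.~Korevaar and R.~Schoen. {\it Global existence theorems for harmonic maps to non-locally compact spaces.} Comm.~Anal.~Geom. 5 (1997) 333--387.

\bibitem[Lo]{lohkamp} J.~Lohkamp. {\it An existence theorem for harmonic maps.} Manuscripta Math. 67 (1990) 21--23.

\bibitem[M1]{mochizuki} T.~Mochizuki. {\it A characterization of semisimple local system by tame pure imaginary pluri-harmonic metric.} arXiv:math/0402122.

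\bibitem[M2]{mochizuki-memoirs} T.~Mochizuki. {\it Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules.} Mem.~Amer.~Math.~Soc. 185 (2007).

\bibitem[Sa]{sampson} J.~H.~Sampson. {\it Applications of harmonic maps to K\"ahler geometry.} Contemp.~Math. 49 (1986) 125--134.

\bibitem[SY]{schoen-yau} R.~Schoen and S.-T.~Yau. {\it Compact group actions and the topology of manifolds with non-positive curvature.} Topology 18 (1979) 361--380.

\bibitem[Siu]{siu} Y.-T.~Siu. {\it The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds.} Ann.~of Math. 112 (1980) 73--111.

\bibitem[To]{toledo} D.~Toledo. {\it Rigidity theorems in K\"ahler geometry and fundamental groups of varieties.} In Several Complex Variables, MSRI Publications 37, Cambridge University Press, 1999.

\bibitem[We]{weinstein} G.~Weinstein. {\it On the Dirichlet problem for harmonic maps with prescribed singularities.} Duke Math.~J. 77 (1995) 135--165; arXiv:dg-ga/9408005.

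\bibitem[Wo]{wolf} M.~Wolf. {\it Infinite energy harmonic maps and degeneration of hyperbolic surfaces in moduli space.} J.~Differential Geom. 33 (1991) 487--539.

\end{thebibliography}

\end{document}
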